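\documentclass[aps,pra,onecolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{A sharp shear law for chaos under higher-order coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a Stuart--Landau quartet suggest that three-body coupling reshapes existing chaos through the dispersion of effective frequencies, and removes it when the coupling is strong. We analyze the same model rigorously for every network size $N\ge2$. The largest Lyapunov exponent grows at most as the square root of the nonisochronicity, with constants independent of $N$. For every pairwise strength $K_2\ge0$ and every three-body strength $K_3>0$ except $K_3=2$, this growth is attained on chaotic invariant sets. At $K_3=2$ every solution converges to an equilibrium. For $K_3\ne2$, the three-body term also creates strange attractors without any pairwise coupling, already for two oscillators. Finally, chaotic sets can combine arbitrarily large exponents with arbitrarily small frequency dispersion, so the dispersion gives no general bound on the instability.
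\end{abstract}

\maketitle
\textbf{Nonisochronicity turns a change of amplitude into a change of rotation rate, and coupling turns the resulting phase shift back into a change of amplitude. We prove that the geometric mean of these two gains limits chaotic growth in Stuart--Landau networks with three-body coupling, and that the resulting square-root law cannot be improved. We also find all positive three-body strengths at which chaos is possible. Exactly one is excluded.}

\section{Introduction}

Interactions among three or more units can change the collective states of a network \cite{battiston}. In oscillator ensembles they can produce chaotic phase dynamics \cite{bick} or an abrupt loss of oscillation \cite{dutta}. We ask how much chaos a three-body term can generate when the amplitudes remain dynamical, and which quantity sets the limit.

Luo \cite{luo} examined this question for four nonisochronous Stuart--Landau oscillators, with checks at $N=8$ and $16$. In those simulations a chaotic window exists under pairwise coupling, widens at weak three-body strength $K_3$, and closes at strong $K_3$. Along the window, the largest Lyapunov exponent $\lmax$ is approximately a function of the effective-frequency dispersion $\sigma_\Omega$. These findings were summarized by the chain $K_3\to\sigma_r\to\sigma_\Omega\to\lmax$, where $\sigma_r$ is the amplitude dispersion, and the quartet was proposed as the smallest system that carries it. The evidence concerns one branch and is numerical.

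To go further, dispersion must be separated from shear. Dispersion compares the velocities of different oscillators on one trajectory. Stretching depends on how the velocity of one oscillator differs between neighboring trajectories. The second quantity can be large while the first is small.

Earlier work supplies several of our tools. Collective chaos in pairwise Stuart--Landau ensembles has long been observed \cite{hakim,nakagawa}. Recent treatments of nonlinear coupling use phase reduction \cite{muolo} or exact reduction of isochronous populations \cite{tokunaga}. The pendulum scaling of a nonlinear resonance is classical \cite{chirikov}, and shear-induced chaos is well understood for externally driven limit cycles \cite{wang,lin}. Saddle-focus loops \cite{shilnikov} and triple-zero bifurcations \cite{arneodo,ibanez,barrientos} have been used to prove chaos in diffusively coupled systems \cite{drubi,nijholt} and in a dispersive Ginzburg--Landau equation \cite{otz}. For the model of Ref.~\cite{luo}, we know of no earlier proof of chaos and no bound on $\lmax$.

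In this work we prove an upper bound on $\lmax$ for all trajectories and construct chaotic sets that attain its order of growth. We determine the three-body strengths that permit chaos, and we show that the three-body term alone can produce strange attractors. No simulations are used.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:bound} proves the upper bound and the suppression at $K_3=2$. Section~\ref{sec:mech} constructs chaos at every other positive strength. Section~\ref{sec:attr} treats attractors, and Sec.~\ref{sec:neg} treats the sign of nonisochronicity used in Ref.~\cite{luo}. The last two sections discuss the scope of the results.

\section{Model, Observables, and Main Results}
\label{sec:model}

The states $z_j=r_je^{\ii\theta_j}$, $j=1,\dots,N$, obey \cite{luo}
\begin{equation}
\dot z_j=\left[1+\ii\omega_j-(1+\ii c_j)|z_j|^2\right]z_j+K_2(Z-z_j)+K_3(|Z|^2-z_j),
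\label{eq:model}
\end{equation}
with $K_2,K_3\ge0$ and $Z=\bar z$. An overbar denotes the average over oscillators, an asterisk denotes complex conjugation, and $\avg{\cdot}$ is the upper limit of time averages. Reference~\cite{luo} takes $c_j=k\omega_j$, mostly with $k=-5$.

The observables $\sigma_r$ and $\sigma_\Omega$ are the time-averaged standard deviations of $r_j$ and of $\Omega_j=\dot\theta_j$ across the network. The coherence is $R=\avg{|\overline{e^{\ii\theta}}|}$. A \emph{chaotic set} is a compact invariant set of positive topological entropy. We put $\rho^2=\overline{r^2}$ and $r_0=\max(1,K_3-1)$, and we introduce the shear and the drive,
\begin{equation}
\mathcal S=\avg{2\max_j|c_j|r_j},\qquad
\mathcal D=\avg{2K_2\rho+3K_3\rho^2}.
\end{equation}
The shear measures the response of an angular velocity to its own amplitude. The drive bounds the response of the squared amplitudes to a displacement.

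\begin{theorem}[Upper bound]\label{th:bound}
For all $N$, all $\omega_j$, and $|c_j|\le C$, every trajectory satisfies
\begin{equation}
\lmax\le2+2K_3\avg{\rho}+\sqrt{\mathcal S\mathcal D}
\le2+2K_3r_0+r_0\sqrt{2C(2K_2+3K_3r_0)}.
\label{eq:bound}
\end{equation}
\end{theorem}

\begin{theorem}[Dichotomy and sharpness]\label{th:main}
Fix $N\ge2$, $K_2\ge0$, and $K_3>0$.

(a) If $K_3=2$, every solution converges to an equilibrium. The limit is the origin unless $\omega_j=c_j$ for all $j$.

(b) If $K_3\ne2$, there is $a_0>0$ with the following property. For every sufficiently large $C$ there are $\omega_j>0$ and $k>0$, with $c_j=k\omega_j\le C$, for which Eq.~\eqref{eq:model} has a chaotic set on which every orbit has $\lmax\ge a_0\sqrt C$.

(c) If $K_3\ne2$, there are also parameters $c_j=k\omega_j$ with a chaotic set on which $\lmax$ exceeds any prescribed number, while $\sigma_\Omega$, $\sigma_r$, and $1-R$ are below any prescribed positive number.
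\end{theorem}

Thus, for $K_3\ne2$, the largest exponent that a chaotic set can carry under the constraint $|c_j|\le C$ is of exact order $\sqrt C$.

The next result concerns attractors. A \emph{strange attractor} is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

\begin{theorem}[Creation of attractors]\label{th:attr}
Fix $N\ge2$ and $K_3>0$ with $K_3\ne2$. For $K_2=0$, and for every sufficiently small $K_2>0$, there are $\omega_j$ and $c_j$ for which Eq.~\eqref{eq:model} has a H\'enon-like strange attractor.
\end{theorem}

At $K_2=K_3=0$ the oscillators are uncoupled and regular, so for $K_2=0$ this chaos is due entirely to the three-body term. One oscillator is a planar system. The minimal size is therefore two.

The last result holds for every negative $k$, and it bounds the entropy as well.

\begin{theorem}[Entropy at negative $k$]\label{th:neg}
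For each $N\ge4$ there is $h_N>0$ with the following property. Fix $k<0$, $K_2=0$, and $0<K_3<1$. For every sufficiently large $C$ there are $\omega_j>0$, with $c_j=k\omega_j$ and $|c_j|\le C$, such that
\begin{equation}
h_{\rm top}\ge h_N\sqrt C\,K_3^{1/2}(1-K_3)^{3/4}.
\label{eq:entropy}
\end{equation}
\end{theorem}

Auxiliary symbols below are local to the section in which they are defined.

\section{Shear Bound and Complete Suppression}
\label{sec:bound}

Put $a=1-K_2-K_3$ and $F=K_2Z+K_3|Z|^2$. The amplitude and phase equations are
\begin{equation}
\dot r_j=(a-r_j^2)r_j+\re(Fe^{-\ii\theta_j}),\qquad
\dot\theta_j=\omega_j-c_jr_j^2+r_j^{-1}\operatorname{Im}(Fe^{-\ii\theta_j}).
\label{eq:polar}
\end{equation}
Let $M=\max_jr_j$. Since $|F|\le K_2M+K_3M^2$, the upper right derivative of $M$ is at most $-M(M-1)(M-K_3+1)$. Solutions therefore exist for all positive times, and $\limsup_{t\to\infty}M\le r_0$.

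The rms amplitude satisfies a similar inequality. From $|Z|\le\rho$ and $\overline{r^4}\ge\rho^4$,
\begin{equation}
\rho\dot\rho=a\rho^2-\overline{r^4}+K_2|Z|^2+K_3|Z|^2\re Z
\le-\rho^2(\rho-1)(\rho-K_3+1).
\label{eq:energy}
\end{equation}
At $K_3=2$ the right side is $-\rho^2(\rho-1)^2$. By LaSalle's principle, each limit set lies in $\rho=0$ or in $\rho=1$, with equality in Eq.~\eqref{eq:energy}. For $\rho=1$, equality requires $Z=1$, which forces $z_j=1$ for all $j$. The velocity at that point is $\ii(\omega_j-c_j)$, so it is a limit set only if all $\omega_j=c_j$. This proves Theorem~\ref{th:main}(a).

We now turn to tangent vectors $v_j$. Let $u_j=\re(z_j^*v_j)$, which is half the variation of $r_j^2$. With $\delta F=K_2\bar v+2K_3\re(Z^*\bar v)$, the linearized equations give
\begin{align}
\dot v_j&=[a+\ii\omega_j-(1+\ii c_j)r_j^2]v_j-2(1+\ii c_j)u_jz_j+\delta F,\\
\dot u_j&=(2a-4r_j^2)u_j+\re(v_j^*F)+\re(z_j^*\delta F).
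\end{align}
The second equation contains neither $c_j$ nor $\omega_j$. Define
\[
X^2=\overline{|v|^2},\quad Y^2=\overline{u^2},\quad
s=2\max_j|c_j|r_j,\quad g=2K_2\rho+3K_3\rho^2.
\]
We have $|F|\le K_2\rho+K_3\rho^2$ and $|\delta F|\le(K_2+2K_3\rho)X$. Dropping nonpositive terms and applying the Cauchy--Schwarz inequality yields
\begin{equation}
X\dot X\le(1-K_3+2K_3\rho)X^2+sXY,\qquad
Y\dot Y\le2aY^2+gXY.
\end{equation}
For a constant $w>0$, the quantity $W^2=X^2+w^2Y^2$ therefore obeys
\begin{equation}
\dot W/W\le2+2K_3\rho+\tfrac12(s/w+wg).
\end{equation}
Because $Y\le MX$, the norms $W$ and $X$ have the same exponential growth rate. Averaging in time and minimizing over $w$ gives the first inequality in Eq.~\eqref{eq:bound}. The second follows from $\rho\le M$ and $\limsup M\le r_0$. This proves Theorem~\ref{th:bound}.

\section{Amplitude--Shear Mechanism of Chaos}
\label{sec:mech}

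We now assume $K_3>0$ and $K_3\ne2$. We reduce the network to two weakly coupled nonlinear modes, find a saddle-focus loop, and estimate the stretching near it.

\subsection{Reduction near the pinned state}

The state $z_j=r_0$ balances the amplitude equation, because $1-K_3-r_0^2+K_3r_0=0$. Near it we use the exact change of variables and parameters
\begin{equation}
\theta_j=\epsilon x_j,\quad r_j^2=r_0^2+2r_0\epsilon^2s_j,\quad
c_j=\frac{\mu_j}{2r_0\epsilon},\quad \omega_j=c_jr_0^2+\epsilon\nu_j .
\label{eq:scale}
\end{equation}
Put $\kappa=K_3r_0$, $A=K_3r_0^2$, $l=r_0|K_3-2|$, and $V=\overline{(x-\bar x)^2}$. Expanding Eq.~\eqref{eq:polar} gives
\begin{equation}
\begin{aligned}
\dot x_j&=\nu_j-\mu_js_j-\kappa x_j+K_2(\bar x-x_j)+O(\epsilon^2),\\
\dot s_j&=-ls_j+(2\kappa+K_2)(\bar s-s_j)-Q_j+O(\epsilon^2),\\
Q_j&=A\left(V+\tfrac12x_j^2\right)+\tfrac12K_2r_0\left[V+(x_j-\bar x)^2\right].
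\end{aligned}
\label{eq:reduced}
\end{equation}
The remainders are analytic in $(x,s,\epsilon)$ and do not depend on $\mu_j$ or $\nu_j$. The assumptions on $K_3$ ensure that $A>0$ and $l>0$.

Give oscillators $2,\dots,N$ equal parameters and equal states. This defines a four-dimensional invariant subspace with two clusters, labeled $1$ and $2$, of weights $p=1/N$ and $q=1-p$. The vector $e=(\sqrt{q/p},-\sqrt{p/q})$ has mean zero and satisfies $e_j^2=1+\chi e_j$, where $\chi=(q-p)/\sqrt{pq}$. Writing $x_j=X+Ye_j$, we find
\begin{equation}
Q_j=\frac A2\left[X^2+bY^2+\left(2XY+\frac{b-1}{2}\chi Y^2\right)e_j\right],
\qquad b=3+\frac{2K_2r_0}{A}.
\end{equation}
Let $b_1,b_2$ be the roots of $b_i^2=b+\frac12(b-1)\chi b_i$. They have opposite signs. The linear forms $L_i(X+Ye)=X+b_iY$ separate the nonlinearity:
\begin{equation}
L_i(Q)=\tfrac12A\,(L_ix)^2 .
\end{equation}

We next take the nonisochronicity large and slightly unequal between the clusters. With $s_0=A/(2l)$, set
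\begin{equation}
\mu_j=\frac{2(1+\delta e_j)}{A\gamma^2},\quad \nu_j=-s_0\mu_j,\quad
s_j=-s_0+\gamma\eta_j,\quad t=\gamma\tau .
\label{eq:scale2}
\end{equation}
Then $c_j=k\omega_j$ with $k^{-1}=r_0^2-2r_0\epsilon^2s_0$. Eliminate $\eta$, put $u_i=-L_ix$, and let a prime denote $\dd/\dd\tau$. Equation~\eqref{eq:reduced} becomes
\begin{equation}
u''=(I+\delta E)G(u)+\epsilon^2\Phi(u)-\gamma\Gamma u'
+\gamma\,O(\gamma+|\delta|+\epsilon^2),\qquad G_i(u)=1-u_i^2 .
\label{eq:modes}
\end{equation}
The vector field is analytic in the state and in $(\epsilon,\delta,\gamma)$, and $\Phi$ does not depend on $u'$. At $\gamma=0$ the system is therefore reversible. At $\epsilon=\delta=\gamma=0$ it is a separable H\'enon--Heiles system \cite{aizawa}.

The matrix $E$ represents multiplication by $e_j$, which sends $(X,Y)$ to $(Y,X+\chi Y)$. Its off-diagonal entries in the coordinates $u$ are
\begin{equation}
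E_{ij}=\frac{b_i^2-\chi b_i-1}{b_i-b_j}
=\frac{(b-3)b_i^2+b+1}{(b-1)(b_i-b_j)}.
\end{equation}
Since $b\ge3$, we obtain
\begin{equation}
E_{12}E_{21}<0 .
\label{eq:sign}
\end{equation}
The coupling is thus nonreciprocal, and this will allow it to offset the damping.

The matrix $\Gamma$ multiplies $X$ by $g_X=\kappa+l$ and $Y$ by $g_Y=3\kappa+l+2K_2$. Hence $\Gamma_{ii}=(b_ig_Y-b_jg_X)/(b_i-b_j)$ is a convex combination of two positive rates. We label the roots so that $\Gamma_{11}\ge\Gamma_{22}>0$.

\subsection{A saddle-focus loop}

In this subsection $o(1)$ denotes a quantity that vanishes as $(\epsilon,\delta,\gamma)\to0$. At zero parameters, $O=(-1,1)$ is an equilibrium of Eq.~\eqref{eq:modes} with eigenvalues $\pm\sqrt2$ and $\pm\ii\sqrt2$. It has the homoclinic orbit
\begin{equation}
u_1=U(\tau)=-1+3\operatorname{sech}^2(\tau/\sqrt2),\qquad u_2=1 .
\end{equation}
For small parameters, write the eigenvalues of the continued equilibrium as $\lambda_u$, $-\lambda_s$, and $-\alpha\pm\ii\beta$. Reversibility gives $\alpha=0$ and $\lambda_s=\lambda_u$ whenever $\gamma=0$. First-order perturbation in $\gamma$ then gives
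\begin{equation}
\alpha=\gamma\left[\tfrac12\Gamma_{22}+o(1)\right],\qquad
\lambda_s-\lambda_u=\gamma\left[\Gamma_{11}+o(1)\right].
\label{eq:eigs}
\end{equation}

Choose local center, center-stable, and center-unstable manifolds that depend smoothly on the parameters. At $\gamma=0$ the center manifold is filled with periodic orbits, by the reversible Lyapunov center theorem \cite{devaney}. Its radial return map is then the identity. For $\gamma>0$ that map multiplies the radius by $1-\gamma\Theta$, where $\Theta$ is continuous and, by Eq.~\eqref{eq:eigs}, positive at the origin. A neighborhood of $O$ in the center-stable manifold, of size independent of the parameters, therefore lies in the stable manifold $W^s$.

We measure splittings on the section $u_1'=0$ near $u=(2,1)$, with coordinates $u_1$, $v=u_2-1$, and $w=u_2'$. The center-unstable and center-stable manifolds meet it in graphs $u_1=g^u(v,w)$ and $u_1=g^s(v,w)$. Put $D=g^u-g^s$. The one-dimensional unstable manifold meets the section at $(v^u,w^u)$, and the strong stable manifold meets it at $(v^s,w^s)$.

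At $\gamma=0$ the reversal $w\mapsto-w$ exchanges these objects. Hence
\begin{equation}
D=w\,h(v,w),\qquad w^s=-w^u\qquad(\gamma=0),
\end{equation}
with $h$ smooth. Let $w_0(\epsilon,\delta)$ and $h_0(\epsilon,\delta)$ be the values of $w^u$ and $h(v^u,w^u)$ at $\gamma=0$. Both vanish at $\epsilon=\delta=0$. Their derivatives there involve the integral
\begin{equation}
J=\int_{-\infty}^{\infty}U''\cos(\sqrt2\tau)\,\dd\tau
=-\frac{12\sqrt2\,\pi}{\sinh\pi}\ne0 .
\end{equation}

Along the unstable manifold, to first order in $\delta$, we have $v''+2v=\delta E_{21}U''$ with $v\to0$ as $\tau\to-\infty$. This gives $v'(0)=\delta E_{21}J/2$.

For $D$ we apply Melnikov's formula \cite{gh} to the energy $\frac12u_1'^2-u_1+\frac13u_1^3$, whose $u_1$ derivative on the section equals $3$. To first order in $\delta$ and $\gamma$, at $\epsilon=0$,
\begin{equation}
3D=\int_{-\infty}^\infty U'\left[\delta E_{12}u_2''-\gamma\Gamma_{11}U'-\gamma\Gamma_{12}u_2'\right]\dd\tau .
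\end{equation}
Here $u_2'=w\cos\sqrt2\tau-\sqrt2\,v\sin\sqrt2\tau$ to first order in $(v,w)$. After one integration by parts we obtain, at zero parameters,
\begin{equation}
\partial_\delta w_0=\frac{E_{21}J}{2},\qquad
\partial_\delta h_0=-\frac{E_{12}J}{3},\qquad
\partial_\gamma D(0,0)=-d,\qquad d=\frac{\Gamma_{11}}3\int U'^2\dd\tau>0 .
\label{eq:melnikov}
\end{equation}
The distance of the unstable manifold from $W^s$ is therefore
\begin{equation}
D(v^u,w^u)=w_0h_0-\gamma\,[d+o(1)] .
\label{eq:split}
\end{equation}

For each small $\epsilon$, the functions $w_0$ and $h_0$ have unique small zeros $\delta_w$ and $\delta_h$. Their slopes have the same sign, by Eqs.~\eqref{eq:sign} and \eqref{eq:melnikov}. Move $\delta$ from $\delta_w$ in the direction away from $\delta_h$, or in either direction if the zeros coincide. On that side,
\begin{equation}
w_0h_0\ge\text{const}\cdot(\delta-\delta_w)^2,\qquad w_0=O(|h_0|),
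\label{eq:side}
\end{equation}
with a positive constant. For $\gamma>0$, Eq.~\eqref{eq:split} is negative at $\delta_w$ and positive at a distance of order $\sqrt\gamma$. Hence, for all sufficiently small $\epsilon>0$ and $\gamma>0$, some small $\delta$ gives a homoclinic loop.

This loop has two nondegeneracy properties. On it $w_0h_0=\gamma[d+o(1)]$, and both factors are $o(1)$. Thus $\gamma=o(|w_0|)$ and $\gamma=o(|h_0|)$. Using Eq.~\eqref{eq:side} and $\partial_wh=o(1)$, we get
\begin{equation}
w^u-w^s=2w_0+O(\gamma)\ne0,\qquad
\partial_wD(v^u,w^u)=h_0+o(1)\,w_0+O(\gamma)\ne0 .
\label{eq:nondeg}
\end{equation}
The first relation says that the loop is not in the strong stable manifold. The second says that the center-unstable manifold is transverse to $W^s$ along the loop.

\subsection{Stretching near the loop}

We follow Shilnikov's construction \cite{shilnikov} and keep track of the expansion rate. Belitskii's theorem \cite{belitskii} gives a $C^1$ linearization at a hyperbolic equilibrium if no real part of an eigenvalue is the sum of a positive and a negative real part. The only possible violation here is $\lambda_u-\lambda_s=-\alpha$. Equation~\eqref{eq:eigs} and $\Gamma_{11}\ge\Gamma_{22}$ exclude it.

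We may therefore use coordinates $(\xi,\zeta,\sigma)\in\mathbb R\times\mathbb C\times\mathbb R$ that evolve with the factors $e^{\lambda_u\tau}$, $e^{(-\alpha+\ii\beta)\tau}$, and $e^{-\lambda_s\tau}$. By the first relation in Eq.~\eqref{eq:nondeg}, the loop enters this chart through a section $|\zeta|=|\zeta_0|>0$. It leaves through a section $\xi=\xi_0>0$. Label entering points with $\xi>0$ by $y=(\arg\zeta,\sigma)$ and by the flight time $T$, so that $\xi=\xi_0e^{-\lambda_uT}$. Let $y_0$ be the value of $y$ on the loop.

Consider the map from exit to entry along the loop. The linear part of its $\xi$ component is $\re(B\zeta)+B'\sigma$, and $B\ne0$ by the second relation in Eq.~\eqref{eq:nondeg}. As $T\to\infty$, the return map is
\begin{equation}
\hat\xi=e^{-\alpha T}\left[|B\zeta_0|\cos(\beta T+\arg B\zeta)+o(1)\right],
\qquad \hat y=y_0+O(e^{-\alpha T}),
\end{equation}
and the same estimates hold for first derivatives.

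Take two consecutive large zeros $T_1,T_2$ of the cosine at $y=y_0$. Form the boxes $|T-T_i|\le\pi/(4\beta)$, with $|y-y_0|$ less than a small constant. A curve crossing either box in the $T$ direction is mapped over a $\xi$ interval that extends to order $e^{-\alpha T_1}$ on both sides of zero. The boxes lie at $\xi$ of order $e^{-\lambda_uT_1}$, which is much smaller, so the image crosses both. The maximal invariant set in the boxes therefore maps onto the full shift on two symbols. Its suspension is a chaotic set.

On this set $|\partial\hat T/\partial T|=|\partial_T\hat\xi|/(\lambda_u\hat\xi)$ is of exact order $e^{(\lambda_u-\alpha)T_1}$. The derivative $\partial\hat T/\partial y$ is at most of that order, and the derivatives of $\hat y$ are $O(e^{-\alpha T_1})$. A narrow cone about the $T$ direction is thus invariant. Its vectors grow by a factor of order $e^{(\lambda_u-\alpha)T_1}$ in each return, and a return takes time $T_1+O(1)$. Since $\lambda_u-\alpha$ is close to $\sqrt2$, every orbit has an exponent above $1$ when $T_1$ is large.

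Returning to the time $t$, Eqs.~\eqref{eq:scale} and \eqref{eq:scale2} give
\begin{equation}
\lmax\ge\frac1\gamma,\qquad 0<c_j\le\frac{2}{Ar_0\epsilon\gamma^2},\qquad
\sigma_\Omega=O(\epsilon/\gamma),\qquad \sigma_r+1-R=O(\epsilon^2).
\end{equation}
Fix a small $\epsilon$ and choose $\gamma$ so that the bound on $c_j$ equals $C$. This proves Theorem~\ref{th:main}(b) with $a_0=\sqrt{Ar_0\epsilon/2}$. Taking instead $\epsilon=\gamma^2\to0$ proves part (c).

\section{Strange Attractors from an Uncoupled Baseline}
\label{sec:attr}

The sets just constructed need not attract. To obtain attractors we locate a triple-zero bifurcation of Eq.~\eqref{eq:reduced}, a strategy used for other networks in Refs.~\cite{drubi,nijholt}.

\subsection{The criterion}

Suppose that an analytic family of vector fields $f$ has an equilibrium with three properties.
\begin{enumerate}
\item[(i)] Zero is a triple eigenvalue with a single eigenvector $\phi$. All other eigenvalues have negative real part.
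\item[(ii)] The vector $D^2f(\phi,\phi)$ is not in the range of $Df$.
\item[(iii)] The map from the state and parameters to $f$ and the three lowest coefficients of the characteristic polynomial of $Df$ is a submersion.
\end{enumerate}
Then H\'enon-like attractors occur at arbitrarily close parameters. We recall how this follows from published results, because the sign of the divergence matters.

Conditions (i)--(iii) describe a generic unfolding of the nilpotent singularity of codimension three. After rescaling, its flow on the attracting center manifold is an arbitrarily small smooth perturbation of
\begin{equation}
y'''=g_1-y'+g_2y''-\tfrac12y^2,
\label{eq:limit}
\end{equation}
with $g_1,g_2$ free. At $g_2=0$ and a particular $g_1=g_1^0>0$, this equation has two saddle-foci joined in a cycle. Their one-dimensional manifolds form a connection that breaks when $g_1$ varies, and their two-dimensional manifolds cross topologically transversally \cite{ibanez,barrientos}.

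As $g_1\to g_1^0$, the one-dimensional unstable manifold of the first saddle-focus passes ever closer to the second. It leaves at an angle that winds without bound, so it repeatedly crosses the stable manifold of the first. Thus some segment of the line $g_2=0$ carries a homoclinic splitting function that changes sign. The sign change persists on nearby segments and in the original family.

The divergence of Eq.~\eqref{eq:limit} is $g_2$. Hence the saddle index, the ratio of the contraction rate to the expansion rate at the first saddle-focus, equals $1/2$ at $g_2=0$ and increases as $g_2$ decreases. In the original family, fix a small interval of index values just above $1/2$. Each corresponding level curve then contains a loop. The splitting function is analytic, so its zero set contains an arc along which the index varies with nonzero speed.

Homburg's theorem \cite{homburg} now applies. It states that a one-parameter family of three-dimensional saddle-focus loops, whose index varies with nonzero speed in $(1/2,1)$, has parameter values with H\'enon-like strange attractors in the sense of Ref.~\cite{mora}. The center manifold attracts with asymptotic phase, so these are attractors of the full system.

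\subsection{Verification in the network}

Set $K_2=\epsilon=0$ in Eq.~\eqref{eq:reduced}. After rescaling $t$, $s$, $\mu$, and $\nu$, the equations read
\begin{equation}
\dot x_j=\nu_j-\mu_js_j-x_j,\qquad
\dot s_j=-(m+1)s_j+2\bar s-V-\tfrac12x_j^2,\qquad m=1+\frac l\kappa>1 .
\label{eq:poly}
\end{equation}
We use the same two clusters, with weights $\pi_1=p$ and $\pi_2=q$. Any pair $(x_1,x_2)$ is an equilibrium for uniquely determined $s_j$ and $\nu_j$. For an eigenvalue $\lambda$, define
\begin{equation}
\ell=\lambda+1,\quad a_j=\mu_jx_j,\quad B_j=2\pi_j\mu_j(x_j-\bar x),\quad
\Delta_j=\ell(\ell+m)-a_j .
\end{equation}
Eliminating $\delta x_j=-\mu_j\delta s_j/\ell$ from the linearization leaves
\begin{equation}
\Delta_j\,\delta s_j=\sum_{i=1}^2(2\pi_i\ell+B_i)\,\delta s_i .
\label{eq:secular}
\end{equation}
The characteristic polynomial is therefore
\begin{equation}
P=\ell^4+(2m-2)\ell^3+(m^2-2m-S)\ell^2+(2T-mS)\ell+D,
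\end{equation}
where
\[
S=a_1+a_2+B_1+B_2,\qquad T=qa_1+pa_2,\qquad D=a_1a_2+B_1a_2+B_2a_1 .
\]
It equals $\lambda^3(\lambda+2m+2)$ exactly when
\begin{equation}
S=m^2+4m,\qquad T=\tfrac12m^3+2m^2+3m+1,\qquad D=-(2m+1).
\label{eq:STD}
\end{equation}

To solve these conditions, put $\Pi(a)=a^2-Sa+D$ and take $a_2$ as the unknown. Then
\begin{equation}
a_1=\frac{T-pa_2}{q},\qquad B_1=-\frac{\Pi(a_1)}{a_1-a_2},\qquad
B_2=\frac{\Pi(a_2)}{a_1-a_2}.
\end{equation}
With the normalization $x_1-x_2=1$, we recover $\mu_1=B_1/(2pq)$, $\mu_2=-B_2/(2pq)$, and $x_j=a_j/\mu_j$. The normalization is consistent if and only if
\begin{equation}
2pq\,(a_1-a_2)\left[\frac{a_2}{\Pi(a_2)}-\frac{a_1}{\Pi(a_1)}\right]=1 .
\label{eq:root}
\end{equation}

Let $a_-$ be the negative root of $\Pi$, and let $a_2$ decrease from $0$ to $a_-$. Then $a_1$ increases from $T/q$. Since $m>1$, we have $T-S>1$ and $T>-D$, so $\Pi(a_1)>0$ throughout. The left side of Eq.~\eqref{eq:root} starts negative and tends to $+\infty$. Moreover, $a/\Pi(a)$ has derivative $(D-a^2)/\Pi^2<0$. Both $a_1-a_2$ and the bracket therefore increase with nonzero speed. Equation~\eqref{eq:root} has a simple root $a_2\in(a_-,0)$.

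At $\lambda=0$ we have $\Delta_1<0<\Delta_2$, so Eq.~\eqref{eq:secular} has a one-dimensional solution space. Perturbations that split the second cluster have eigenvalues given by $\Delta_2=0$. These are stable because $a_2<0$. This verifies (i), also for the full network.

For (ii), note that the $s$ components of a left null vector are
\begin{equation}
\psi_j=\frac{2\pi_j+B_j}{m+1-a_j},
\end{equation}
and that $P(0)=0$ gives $\psi_1+\psi_2=1$. On $(a_-,0)$ we have $D<\Pi(a_2)<0$. Hence $0<-B_2<-D/a_1<q$, and so $0<\psi_2<1$. Both $\psi_j$ are positive. The only nonlinearities in Eq.~\eqref{eq:poly} are the nonpositive forms $-V-x_j^2/2$. Their sum with weights $\psi_j$ is negative definite in $x$, and the $x$ part of $\phi$ is nonzero. This verifies (ii).

For (iii), the derivative of the vector field with respect to $(s,\nu)$ is invertible. Because the root of Eq.~\eqref{eq:root} is simple, our solution continues smoothly to all nearby values of $(S,T,D)$. These three numbers determine the three lowest coefficients of $P$ by an invertible affine map. This verifies (iii).

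By (iii) and the implicit function theorem, the triple-zero point persists for small $\epsilon>0$ and small $K_2\ge0$. Conditions (i)--(iii) are open, so the criterion applies to Eq.~\eqref{eq:model}. This proves Theorem~\ref{th:attr}.

\section{Nonmonotonic Entropy Bound at Negative $k$}
\label{sec:neg}

For $k<0$ we replace pinning by a $1{:}2$ resonance. Let $K_2=0$ and $I_0=1-K_3>0$. Keep oscillators $1$ and $2$ separate, and combine the remaining $n=N-2\ge2$ into a synchronous cluster labeled $3$. For large $\omega_1$ and a small fixed $\delta>0$, set
\begin{equation}
\gamma^{-2}=\frac{4|k|\omega_1K_3I_0^{3/2}}{N^2},\qquad
\omega_3=2\omega_1,\qquad
\omega_2=2\omega_1+\frac{\delta}{\gamma(1+|k|I_0)} .
\end{equation}
Write $r_j^2=I_0+\eta_j/(2|k|\omega_1\gamma)$ and $t=\gamma\tau$. For bounded $\eta$, Eq.~\eqref{eq:polar} becomes
\begin{equation}
\begin{aligned}
\theta_j'&=\gamma\omega_j(1+|k|I_0)+\frac{\omega_j}{2\omega_1}\eta_j+O(\gamma),\\
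\eta_j'&=-2I_0\gamma\eta_j+I_0^{-3/2}\,r_j\,|z_1+z_2+nz_3|^2\cos\theta_j+O(\gamma^2).
\end{aligned}
\label{eq:fast}
\end{equation}

The forcing of $\eta_j$ is a sum of terms $f\cos\Theta$, where $\Theta=\theta_j+\theta_i-\theta_m$ and $f$ depends only on the amplitudes. The leading frequencies are in the ratio $1:2:2$. Thus $\Theta$ rotates at a rate of order $1/\gamma$ unless $j=i=1$ and $m\in\{2,3\}$.

For each fast term, let $\Omega$ be the rate of $\Theta$ given by Eq.~\eqref{eq:fast} without its $O(\gamma)$ remainder. Since $f'=O(\gamma)$ and $\Omega'=O(1)$,
\begin{equation}
\left(f\sin\Theta/\Omega\right)'=f\cos\Theta+O(\gamma^2).
\end{equation}
Subtracting these primitives defines variables $\tilde\eta_j=\eta_j+O(\gamma)$. For $j=2,3$ no resonant term remains, and
\begin{equation}
\tilde\eta_j'=-2I_0\gamma\tilde\eta_j+O(\gamma^2).
\end{equation}
For a large constant $L$, the region $|\tilde\eta_2|,|\tilde\eta_3|\le L\gamma$ is therefore forward invariant while $\eta_1$ stays in a fixed bounded interval.

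In this region, $\psi=2\theta_1-\theta_3$ and $\varphi=\theta_2-\theta_3$ satisfy
\begin{equation}
\psi'=\tilde\eta_1+O(\gamma),\qquad
\tilde\eta_1'=n\cos\psi+\cos(\psi-\varphi)+O(\gamma),\qquad
\varphi'=\delta+O(\gamma).
\label{eq:pend}
\end{equation}
Write $n+e^{\ii\varphi}=\mathcal A(\varphi)e^{\ii\vartheta(\varphi)}$. At $\gamma=0$, the angle $\Psi=\psi-\vartheta$ obeys
\begin{equation}
\Psi''=\mathcal A(\delta\tau)\cos\Psi+O(\delta^2),\qquad
\mathcal A^2=n^2+1+2n\cos\varphi>0 .
\end{equation}
For such a slowly modulated pendulum, the adiabatic Melnikov function is the derivative of the frozen separatrix area. Its simple zeros give transverse homoclinic orbits for small $\delta$ \cite{palmer,kaper}. The area is proportional to $\sqrt{\mathcal A}$, which has nondegenerate extrema. We can thus fix $\delta$, depending only on $N$, so that an iterate of the period map has a horseshoe \cite{gh}. Let $T_N$ be the duration of that iterate.

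The horseshoe provides a rectangle and two disjoint strips inside it. Every path crossing the rectangle has a subpath in each strip whose image crosses the rectangle again, with a uniform margin. For small $\gamma$, the $(\psi,\tilde\eta_1)$ components of the true return map to $\varphi=0$ are $O(\gamma)$ close to the limiting map, uniformly in the other variables. The crossing property therefore holds for paths in the true phase space. By induction and compactness, every sequence of strips is realized by an orbit.

Each symbol takes at most $2\gamma T_N$ in the original time, so $h_{\rm top}\ge\ln2/(2\gamma T_N)$. Choose $\omega_1$ so that $C=|k|\omega_2$. Then $\gamma^{-2}=2CK_3I_0^{3/2}N^{-2}[1+o(1)]$ as $C\to\infty$, which proves Theorem~\ref{th:neg}.

The variational principle and Ruelle's inequality \cite{ruelle} bound $h_{\rm top}$ by $2N$ times the right side of Eq.~\eqref{eq:bound}. In this family the entropy is therefore of exact order $\sqrt C$.

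\section{Discussion}

The results support the proposal of Ref.~\cite{luo} that amplitude-to-phase conversion governs strong instability, but they change the variable that expresses it. The product $\mathcal S\mathcal D$ bounds $\lmax$ on every trajectory. By Theorem~\ref{th:main}(c), no locally bounded function of $\sigma_\Omega$, $\sigma_r$, and $R$ does so across the model, even at fixed $N$, $K_2$, and $K_3$. This does not contradict a collapse of data along a particular attracting branch. It shows that such a collapse cannot extend to all chaotic sets.

The effect of strong coupling is also more specific than the scans suggest. At $K_3=2$ the quartet of Ref.~\cite{luo} decays to the origin from every initial state and for every $K_2\ge0$. At each larger $K_3$, chaos is possible again for suitable oscillators. Below $K_3=1$, the entropy bound in Eq.~\eqref{eq:entropy} rises and then falls, with its maximum at $K_3=2/5$. The rise comes from the forcing $K_3|Z|^2$, and the fall comes from the loss of amplitude caused by $-K_3z_j$. This profile belongs to a lower bound, with the frequencies retuned at each $K_3$.

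The existence results have limits. They choose the frequencies and nonisochronicities, so they do not certify the numerical window of Ref.~\cite{luo}. The chaotic sets in Theorems~\ref{th:main} and \ref{th:neg} are not shown to attract. The attractors in Theorem~\ref{th:attr} use small $K_2$ and clusters with opposite signs of $c_j$, and we do not estimate their exponents. Whether attractors can reach the order $\sqrt C$ remains open.

\section{Conclusions}

For Stuart--Landau networks with pairwise and three-body coupling, we have proved a square-root bound on the largest Lyapunov exponent that is uniform in network size. For every $N\ge2$, $K_2\ge0$, and $K_3>0$, its order is attained on chaotic sets unless $K_3=2$, where all solutions converge to equilibria. Three-body coupling alone creates strange attractors in as few as two oscillators. The empirical relation between frequency dispersion and instability is thereby replaced by a sharp law involving shear and drive.

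\end{document}
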